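\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\title{Average partial effects in location--scale models:\\ sharp score bounds and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubly robust estimation of an average partial effect requires the conditional score of the predictor of interest. In a location--scale model whose noise is sub-Gaussian with a Lipschitz score, Klyne and Shah bounded the error in the conditional score by the errors in a mean, a scale and a univariate score. We characterise the noise distributions for which such a bound holds, and find its optimal constant. Sub-Gaussianity is not needed.

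We then show that inference requires no rate for the univariate score. Let $\eta$ be the root-mean-square error of the outcome regression and $\delta$ that of the mean and scale. A new estimator is asymptotically Gaussian with the nonparametric efficient variance when $\eta\delta=o(n^{-1/2})$, and this condition cannot be weakened. For Lipschitz scores the minimax risk is of order $n^{-1/2}+\eta\delta$. If the noise is only known to have bounded Fisher information, the product rule fails: for twice differentiable regression errors, the minimax risk is of order $n^{-1/2}+\min\{\eta,\delta,(\eta\delta)^{2/3}\}$.
\end{abstract}

\section{Introduction}

It is often useful to describe by one number how a response $Y$ depends on a continuous predictor $X\in\R$, after adjusting for further predictors $Z$. Writing $f(x,z):=\E(Y\mid X=x,Z=z)$, the average partial effect
\[
\theta:=\E\Big[\frac{\partial}{\partial x}f(X,Z)\Big]
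\]
does this without a model for $f$. Its classical estimators use multivariate kernel smoothing (H\"ardle and Stoker, 1989; Powell, Stock and Stoker, 1989). Double machine learning (Chernozhukov et al., 2018) instead combines flexible estimates of $f$ and of the conditional score $\rho(x,z):=\partial_x\log p(x\mid z)$. It requires their mean squared errors to satisfy $A_fA_\rho=o(n^{-1})$.

Conditional scores are hard to estimate. Klyne and Shah (2023), henceforth KS, proposed the model
\begin{equation}\label{eq:ls}
X=m(Z)+\sigma(Z)\varepsilon,
\end{equation}
where $\varepsilon$ is independent of $Z$ with mean zero and variance one. One estimates $m$ and $\sigma$ by regression, and applies a univariate score estimator to the scaled residuals. Their central result, Theorem~7, states that the corresponding mean squared errors obey
\begin{equation}\label{eq:KS}
A_\rho=O(A_m+A_\sigma+A_{\hat\varepsilon}).
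\end{equation}
It assumes that $\varepsilon$ is sub-Gaussian with a Lipschitz score, that the scaled error in $m$ is uniformly bounded, and that the relative error in $\sigma$ is uniformly below a small constant. With their Theorems~2 and~3, it yields efficient inference when
\begin{equation}\label{eq:KSrate}
A_f\,(A_m+A_\sigma+A_{\hat\varepsilon})=o(n^{-1}).
\end{equation}

The last term in \eqref{eq:KSrate} is costly. The minimax mean squared error for a univariate Lipschitz score is $n^{-2/5}$ up to logarithms (Wibisono, Wu and Yang, 2024). In the worst case, \eqref{eq:KSrate} therefore asks for $A_f=o(n^{-3/5})$ even if $m$ and $\sigma$ are known. This excludes the usual regime in which every regression has mean squared error $o(n^{-1/2})$.

We judge rate conditions in the structure-agnostic framework of Balakrishnan, Kennedy and Wasserman (2023). There, Jin and Syrgkanis (2025) show that the product of the two nuisance errors is unavoidable for many functionals, including weighted average derivatives. Their bound does not impose \eqref{eq:ls}, and independent noise can matter a great deal. In the partially linear model, it permits robustness of higher order when the noise is not Gaussian (Jin, Mackey and Syrgkanis, 2025). We are not aware of an earlier determination of the rate for $\theta$ under \eqref{eq:ls}.

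\subsection{Our contributions and organisation of the paper}

Section~\ref{sec:est} introduces an estimator whose remainder contains no univariate score error. Section~\ref{sec:resmooth} shows how to use it with non-differentiable regression methods. Section~\ref{sec:score} gives a necessary and sufficient condition for \eqref{eq:KS}, with the best constant, and replaces \eqref{eq:KSrate} by
\begin{equation}\label{eq:rate}
A_f\,(A_m+A_\sigma)=o(n^{-1}).
\end{equation}
Section~\ref{sec:minimax} shows that \eqref{eq:rate} is necessary for every noise distribution with a Lipschitz score, even a known one. It also shows that \eqref{eq:rate} is not sufficient under bounded Fisher information alone, and finds the rate in that case. Section~\ref{sec:disc} lists open questions, and the proofs are in the appendix.

Several ingredients have precedents. Writing a score as a conditional expectation goes back to Stam (1959) and Blachman (1965), and underlies denoising score matching (Vincent, 2011). Leaving out an observation to reduce the bias of an average derivative estimator is due to Powell et al.\ (1989). Newey and Robins (2018) and Hirshberg and Wager (2021) improve on product remainders by undersmoothing and by balancing. Bonvini et al.\ (2024) and van der Laan, Luedtke and Carone (2024) do so through low-dimensional corrections to black-box fits.

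\subsection{Notation}

A prime denotes a derivative in the first argument, and ``differentiable'' means locally absolutely continuous. Throughout, $f$ and $p(\cdot\mid z)$ are differentiable and $f'$ and $\rho$ are square-integrable. Scores are set to zero where the density vanishes, and a density with a Lipschitz score is understood to be positive. Integration by parts gives $\E(g'+\rho g)=0$ whenever $g$, $g'$ and $\rho g$ are integrable. The nonparametric efficient influence function (Newey and Stoker, 1993) and its variance are
\[
\psi:=f'-\rho\,(Y-f)-\theta,\qquad \Sigma:=\E\psi^2 .
\]
We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable, $\|\cdot\|:=\|\cdot\|_2$, and $|\cdot|_{L^2}$ for the Lebesgue norm on $\R$. Constants $C$ depend only on the bound $M$ in the hypotheses and on fixed kernels. The symbols $o_\cP$ and $O_\cP$ denote orders in probability, uniformly over a class $\cP$ that may depend on $n$.

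The pilot estimates $\hat f$, $\hat m$ and $\hat\sigma>0$ come from independent training data, on which we condition. We take $\hat f$ differentiable with $\|\hat f'\|<\infty$. Under \eqref{eq:ls}, $p_e$ and $\rho_e$ are the density and score of $\varepsilon$, and as in KS,
\[
u_m:=\frac{\hat m-m}{\sigma},\quad u_\sigma:=\frac{\hat\sigma-\sigma}{\sigma},\quad
A_m:=\|u_m\|^2,\quad A_\sigma:=\|u_\sigma\|^2,\quad A_f:=\|f-\hat f\|^2 .
\]
The scaled residual $U:=\{X-\hat m(Z)\}/\hat\sigma(Z)$ has conditional density $q(u\mid z)$ and conditional score $r(U,Z)=\hat\sigma(Z)\rho(X,Z)$, which we assume square-integrable. Its marginal density is $q=\E\,q(\cdot\mid Z)$. By Fubini's theorem $q'=\E\,q'(\cdot\mid Z)$, so its marginal score satisfies
\begin{equation}\label{eq:proj}
\rho_U(U)=\E(r\mid U).
\end{equation}
Finally, we set
\[
D:=\|r-\rho_U(U)\|,\qquad G(u,z):=\frac{(f-\hat f)(\hat m(z)+\hat\sigma(z)u,\,z)}{\hat\sigma(z)} .
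\]
When their arguments are omitted, $r$ and $G$ are evaluated at $(U,Z)$. Thus $G'=f'-\hat f'$.

\section{A leave-one-out average partial effect estimator}\label{sec:est}

Let $F(w):=1/(1+e^{-w})$ and $K(w):=F(w+\frac12)-F(w-\frac12)$. Then $K$ is a symmetric density with all moments, and $\sum_{j\in\mathbb Z}K(w+j)=1$. Moreover $K'/K=1-F(w+\frac12)-F(w-\frac12)$ lies in $[-1,1]$. Given i.i.d.\ observations $(Y_i,X_i,Z_i)_{i=1}^n$ and a bandwidth $h\in(0,1]$, we round the residuals at random to a grid.
\begin{enumerate}
\item Draw $O$ uniformly from $[0,1]$. Independently for each $i$, draw $T_i\in h(\mathbb Z+O)$, choosing the point $t$ with probability $K\{(t-U_i)/h\}$.
\item Put $S_i:=h^{-1}(K'/K)\{(T_i-U_i)/h\}$.
\item Let $\phi_i$ be the mean of the $S_l$ with $l\ne i$ and $T_l=T_i$, or zero if there are none.
\end{enumerate}
Let $\hat\phi_i:=\E(\phi_i\mid\text{data})$ be the average over the randomisation. Our estimator is
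\begin{equation}\label{eq:est}
\hat\theta:=\frac1n\sum_{i=1}^nH_i,\qquad
H_i:=\hat f'(X_i,Z_i)-\hat\phi_i\,\frac{Y_i-\hat f(X_i,Z_i)}{\hat\sigma(Z_i)} .
\end{equation}
It has the doubly robust form used by KS. The difference is that the univariate score is fitted on the evaluation sample and is undersmoothed. The rounding makes it possible to compute the bias exactly, so no trimming is needed.

\subsection{A finite-sample expansion}

The tails of $U$ enter only through $\Gamma$, the expected number of occupied grid points divided by $n$. If $W$ has density $K$ and is independent of the data, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:Gamma}
\Gamma\le \pr(|U+hW|>x)+\frac{2x}{nh}\qquad\text{for all }x>0 .
\end{equation}
In particular, $\Gamma\le C(nh)^{-2/3}$ when $\|U\|\le C$.

\begin{theorem}\label{thm:exp}
Suppose that $|f-\hat f|\le M\hat\sigma$ and $\Var(Y\mid X,Z)\le M\hat\sigma^2$. Suppose that $q(\cdot\mid z)>0$ and that $r$ is differentiable, with $\|r'\|_k\le M$ for some $k\in[2,\infty]$. Take $h=n^{-1/4}$ and put
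\[
\cE:=\|G'\|+\|G\|^{1/2}+D+n^{-1/4},\qquad \tau:=\sqrt n\,\Gamma^{1-1/(2k)} .
\]
Then
\[
\Big\|\hat\theta-\theta-\frac1n\sum_{i=1}^n\psi_i\Big\|\le D\|G\|+\frac{C}{\sqrt n}\big(\cE+\tau^{1/2}+\tau\big),
\qquad \|H_1-\theta-\psi_1\|\le C(\cE+\tau^{1/2}).
\]
\end{theorem}

The term $D\|G\|$ is the usual bound on the bias of an oracle that knows $\rho_U$. The theorem needs no second derivative of $f$ or $\hat f$. It does not assume \eqref{eq:ls} either: any misspecification of that model is absorbed in $D$.

\section{Resmoothing}\label{sec:resmooth}

To use an arbitrary regression estimate $\tilde f$, such as a tree ensemble, we follow KS and convolve it with a kernel. Let $K_0$ be a symmetric $C^1$ density supported on $[-1,1]$. For $b\in(0,1]$, set
\[
\hat f(x,z):=\int\tilde f(x+bv,z)K_0(v)\,dv,\qquad
\mu(b):=\sup_{|u|\le b}\|f'(X+u,Z)-f'(X,Z)\| .
\]

\begin{proposition}\label{prop:resmooth}
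Suppose that $p(\cdot\mid z)>0$, that $\rho$ is differentiable with $\|\rho'\|\le M$, and that $|f-\tilde f|\le M$. If $\|f-\tilde f\|\le\eta$, then
\[
\|f-\hat f\|\le C(\eta+b^2)+b\mu(b),\qquad \|f'-\hat f'\|\le C(\eta/b+b)+\mu(b).
\]
\end{proposition}

Suppose that $\mu(b)\to0$ as $b\to0$, and let $\eta\to0$. If $b/\eta\to\infty$ slowly enough, the error remains $O(\eta)$ and the derivative is consistent. When $\mu(b)=O(b)$, any $b$ with $\eta\ll b\lesssim\sqrt\eta$ will do. This is the range in Theorem~3 of KS, which assumes a Lipschitz score and a second derivative of $f$.

Theorem~\ref{thm:exp} also needs $f-\hat f$ to be bounded. This holds if $f(x+u,z)+f(x-u,z)-2f(x,z)$ is bounded for $|u|\le1$, for instance if any one of $f$, $f'$ and $f''$ is bounded. KS allow the bound on $f''$ to be an unbounded function of $z$, a case we do not cover.

\section{Score estimation}\label{sec:score}

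\subsection{The optimal bound for location--scale families}

We now assume \eqref{eq:ls}. Given an estimate $\hat\rho_U$ of $\rho_U$, the estimator of KS is $\hat\rho(X,Z):=\hat\rho_U(U)/\hat\sigma(Z)$. The errors in \eqref{eq:KS} are $A_\rho:=\|\rho-\hat\rho\|^2$ and $A_{\hat\varepsilon}:=\|\rho_U(U)-\hat\rho_U(U)\|^2$. For a set $\cU\subseteq\R\times(-1,\infty)$ containing the origin, define
\[
\Lambda_\cU:=\sup_{(s,t)\in\cU\setminus\{0\}}\frac1{s^2+t^2}\,
\E\Big\{(1+t)\rho_e(\varepsilon)-\rho_e\Big(\frac{\varepsilon-s}{1+t}\Big)\Big\}^2 .
\]

\begin{theorem}\label{thm:score}
We have $\|\hat\sigma(\rho-\hat\rho)\|^2=D^2+A_{\hat\varepsilon}$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $p_e>0$, then $\Lambda_\cU$ is the smallest $\Lambda\in[0,\infty]$ such that $D^2\le\Lambda(A_m+A_\sigma)$ for every distribution of $(u_m,u_\sigma)$ on $\cU$. If $p_e$ has a zero and $\cU$ is a neighbourhood of the origin, no finite $\Lambda$ has this property.
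\item[(b)] If $\rho_e$ is $L$-Lipschitz and $\sigma/\hat\sigma\le M$, then $D^2\le(\sqrt L+LM)^2(A_m+A_\sigma)$. Hence
\[
A_\rho\le(\inf\hat\sigma)^{-2}\big\{(\sqrt L+LM)^2(A_m+A_\sigma)+A_{\hat\varepsilon}\big\}.
\]
\end{enumerate}
\end{theorem}

Part (b) gives \eqref{eq:KS} without sub-Gaussianity, boundedness of $u_m$ or smallness of $u_\sigma$. It covers the heteroscedastic logistic and Student $t$ models that KS study only by simulation. By part (a), a Lipschitz score is not necessary: densities proportional to $e^{-cx^4}$ have $\Lambda_\cU<\infty$ for compact $\cU$. On the other hand, the bound fails for noise of bounded support. It also fails for Laplace noise, where the expectation defining $\Lambda_\cU$ is of order $|s|$ at $t=0$.

\subsection{Uniform asymptotic properties}

The identity in Theorem~\ref{thm:score} shows that $A_{\hat\varepsilon}$ cannot be removed from \eqref{eq:KS}. It can nevertheless be removed from \eqref{eq:KSrate}. Split the data into a fixed number of equal folds. Compute \eqref{eq:est} on each fold, with pilots trained on the others and $h$ equal to the fold size to the power $-1/4$. Let $\hat\theta$ and $\hat\Sigma$ be the empirical mean and variance of all $n$ summands $H_i$.

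\begin{theorem}\label{thm:clt}
Let $\cP$ consist of laws satisfying \eqref{eq:ls} with $\sigma\ge1/M$, $\Var(Y\mid X,Z)\le M$ and $\Sigma\ge1/M$, and let $\psi^2$ be uniformly integrable over $\cP$. Assume one of the following.
\begin{enumerate}
\item[(i)] The score $\rho_e$ is $M$-Lipschitz and $\varepsilon^2$ is uniformly integrable.
\item[(ii)] We have $p_e>0$ and $\Lambda_\cU\le M$, for a fixed compact neighbourhood $\cU$ of the origin that contains all values of $(u_m,u_\sigma)$, and $\varepsilon^8$ is uniformly integrable.
\end{enumerate}
Suppose that $\sup|f-\hat f|$, $\sup\hat\sigma/\sigma$ and $\sup\sigma/\hat\sigma$ are $O_\cP(1)$, and that $A_f$, $A_m$, $A_\sigma$ and $\|f'-\hat f'\|$ are $o_\cP(1)$. If $A_f(A_m+A_\sigma)=o_\cP(n^{-1})$, then
\[
\hat\theta-\theta=\frac1n\sum_{i=1}^n\psi_i+o_\cP(n^{-1/2}),\qquad \hat\Sigma=\Sigma+o_\cP(1),
\]
and $\sqrt n\,\hat\Sigma^{-1/2}(\hat\theta-\theta)$ converges in distribution to $N(0,1)$ uniformly over $\cP$.
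\end{theorem}

For a fixed noise distribution, the tail condition in (i) is already part of model \eqref{eq:ls}. Case (ii) covers every noise distribution with eight moments for which the bound of Theorem~\ref{thm:score}(a) holds on $\cU$ with a finite constant.

\section{Minimax rates}\label{sec:minimax}

Let $Z$ take values in $[0,1)$, and let $M$ exceed a sufficiently large absolute constant. Given the pilots, consider the laws satisfying \eqref{eq:ls} and
\[
A_f\le\eta^2,\quad A_m+A_\sigma\le\delta^2,\quad M^{-1}\le\sigma,\hat\sigma\le M,\quad \Var(Y\mid X,Z)\le M,\quad\|f'\|\le M,
\]
for which $f-\hat f$ and its first two derivatives are bounded by $M$. Let $\cP_{\rm L}$ consist of those with an $M$-Lipschitz score $\rho_e$. Let $\cP_{\rm F}$ consist of those with $\E\{(1+\varepsilon^2)\rho_e^2(\varepsilon)\}\le M$, that is, with bounded Fisher information for location and scale. Define
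\[
\mathfrak R_{\rm L}:=\sup_{\hat f,\hat m,\hat\sigma}\ \inf_{\tilde\theta}\ \sup_{P\in\cP_{\rm L}}\E_P|\tilde\theta-\theta|,
\]
where $\tilde\theta$ may use the pilots and $n$ observations, and define $\mathfrak R_{\rm F}$ likewise.

\begin{theorem}\label{thm:minimax}
In (a) and (b), let $n^{-1/2}\le\eta\le1$ and $0\le\delta\le1$. The constants in $\asymp$ depend only on $M$.
\begin{enumerate}
\item[(a)] $\mathfrak R_{\rm L}\asymp n^{-1/2}+\eta\delta$, and \eqref{eq:est} attains this rate with $h=n^{-1/4}$. The lower bound persists, with a constant depending on $p_e$, if $p_e$ is any known density with an $M$-Lipschitz score and one of $m$ and $\sigma$ is also known.
\item[(b)] $\mathfrak R_{\rm F}\asymp n^{-1/2}+\gamma$, where
\[
\gamma:=\min\{\eta,\ \delta,\ (\eta\delta)^{2/3}\},
\]
and \eqref{eq:est} attains this rate with $h^2=\max(\gamma,n^{-1/2})$.
\item[(c)] Let $\eta_n,\delta_n\to0$ with $\sqrt n\,\eta_n\delta_n\not\to0$, and fix any $p_e$ with an $M$-Lipschitz score. There are pilots and classes with this noise density, with $A_f\le\eta_n^2$ and $A_m+A_\sigma\le\delta_n^2$, that meet all conditions of Theorem~\ref{thm:clt}(i) except the product condition, and over which no estimator satisfies $\sqrt n\,\Sigma^{-1/2}(\tilde\theta-\theta)\to N(0,1)$ uniformly.
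\end{enumerate}
\end{theorem}

For Lipschitz scores, then, not knowing the noise density costs nothing in rate. In contrast to the partially linear model, non-Gaussian noise brings no gain. If $f''$ is bounded, Proposition~\ref{prop:resmooth} with $b=\sqrt\eta$ extends the upper bound in (a) to non-differentiable pilots with bounded error.

When $\eta=\delta$, root-$n$ estimation is possible exactly when $\eta\lesssim n^{-1/4}$ over $\cP_{\rm L}$, and exactly when $\eta\lesssim n^{-3/8}$ over $\cP_{\rm F}$. In both classes, the single choice $h=n^{-1/4}$ gives a root-$n$ consistent estimator whenever one exists.

\section{Discussion}\label{sec:disc}

Under a location--scale model, the accuracy with which an average partial effect can be estimated is governed by the three regression errors. The smoothness of the noise determines how they combine.

Three questions remain. First, the upper bound in Theorem~\ref{thm:minimax}(b) uses two derivatives of $f-\hat f$, and we have not extended it to non-differentiable pilots. Second, $\Sigma$ is the efficiency bound of the nonparametric model, as in KS, and the bound within \eqref{eq:ls} may be smaller. Third, our lower bounds concern procedures that are given fitted functions. Access to the learners themselves can help in related problems (Gu et al., 2026), and might do so here.

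\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Blachman, N. M. (1965). The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory} 11.

Bonvini, M., Kennedy, E. H., Dukes, O. and Balakrishnan, S. (2024). Doubly-robust inference and optimality in structure-agnostic models with smoothness. arXiv:2405.08525.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

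H\"ardle, W. and Stoker, T. M. (1989). Investigating smooth multiple regression by the method of average derivatives. \emph{J. Amer. Statist. Assoc.} 84.

Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49.

Jin, J., Mackey, L. and Syrgkanis, V. (2025). It's hard to be normal: the impact of noise on structure-agnostic estimation. arXiv:2507.02275.

Jin, J. and Syrgkanis, V. (2025). Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341.

Klyne, H. and Shah, R. D. (2023). Average partial effect estimation using double machine learning. arXiv:2308.09207.

Lions, P.-L. and Villani, C. (1995). R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris} 321.

Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Newey, W. K. and Stoker, T. M. (1993). Efficiency of weighted average derivative estimators and index models. \emph{Econometrica} 61.

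Powell, J. L., Stock, J. H. and Stoker, T. M. (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} 57.

Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform. Control} 2.

van der Laan, L., Luedtke, A. and Carone, M. (2024). Doubly robust inference via calibration. arXiv:2411.02771.

Vincent, P. (2011). A connection between score matching and denoising autoencoders. \emph{Neural Comput.} 23.

Wibisono, A., Wu, Y. and Yang, K. Y. (2024). Optimal score estimation via empirical Bayes smoothing. \emph{Proc. Conference on Learning Theory}.
\par}

\appendix

\section{Proofs in Section~\ref{sec:est}}\label{app:A}

Let $W$ have density $K$ and be independent of $(Y,X,Z)$. Put
\[
T:=U+hW,\qquad S:=h^{-1}(K'/K)(W),\qquad \xi:=(Y-f)/\hat\sigma,\qquad R:=G+\xi .
\]
Then $|S|\le1/h$ and $\psi+\theta=f'-r\xi$. Let $q_h$ and $\rho_h$ be the density and score of $T$, let $r_h$ be its score given $Z$, and let $g_h(t):=\E(G\mid T=t)$. These functions are evaluated at $T$, or at $(T,Z)$, when arguments are omitted. Differentiating the kernel under the expectation, and integrating by parts in $u$, gives
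\begin{equation}\label{eq:ids}
\begin{gathered}
r_h=\E(S\mid T,Z)=\E(r\mid T,Z),\qquad \rho_h=\E(S\mid T)=\E(r\mid T),\\
g_h'=\E\{(S-\rho_h)G\mid T\}.
\end{gathered}
\end{equation}
Define $\omega_0:=(1-hq_h)^{n-1}$ and $\omega:=\{1-(1-hq_h)^n\}/(nhq_h)$. Then
\begin{equation}\label{eq:omega}
0\le\omega_0\le\omega\le\min\{1,(nhq_h)^{-1}\},\qquad (q_h\omega)'=q_h\rho_h\omega_0 .
\end{equation}
Lemma~\ref{lem:exp} below shows that the bias of $\hat\theta$ is the sum of
\[
B_1:=\E\{(r-\rho_h)G\}\qquad\text{and}\qquad B_2:=\E(\rho_hg_h\omega_0)=-\E(\omega g_h'),
\]
where the last equality follows from \eqref{eq:omega} and integration by parts.

\subsection{Proof of Theorem~\ref{thm:exp}}

We have $h^2=n^{-1/2}$ and $\Gamma/h^2\le\tau$. By Lemma~\ref{lem:exp}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\|rG\|+\|r-\rho_h\|+\|g_h'\|\le C\cE,\qquad |B_1|\le D\|G\|+Ch^2\cE,\qquad |B_2|\le C\Gamma^{1-1/(2k)} .
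\end{equation}

\emph{Smoothness of the marginal quantities.} Lemma~\ref{lem:four} and \eqref{eq:proj} give $\|\rho_U^2\|\le\|r^2\|\le C$. Hence $\|rG\|^2\le M\|r^2\|\|G\|\le C\cE^2$. Since $q''(u\mid z)=(r'+r^2)q(u\mid z)$, Fubini's theorem gives $(q''/q)(U)=\E(r'+r^2\mid U)$. The function $w:=\sqrt q$ is positive, with
\[
w'=\rho_Uw/2,\qquad w''=\{q''/(2q)-\rho_U^2/4\}w,
\]
so $|w''|_{L^2}\le C$. Next let $g(u):=\E(G\mid U=u)$. Fubini's theorem gives $(gq)'=q\,\E(G'+rG\mid U=\cdot)$, and so $g'(U)=\E\{G'+(r-\rho_U)G\mid U\}$. Consequently
\[
\|g'(U)\|+\|(g\rho_U)(U)\|\le\|G'\|+\|rG\|+2MD\le C\cE .
\]

\emph{The effect of adding $hW$.} Let $c$ be a bounded function, and let $a$ be such that $v:=aw$ is differentiable. A change of variables gives
\[
\|a(U)-c(T)\|^2=\E\int\{v(t-hW)-c(t)w(t-hW)\}^2dt .
\]
The expression in braces equals
\[
\{v(t-hW)-v(t)\}+\{a(t)-c(t)\}w(t)+hWc(t)w'(t)-c(t)\{w(t-hW)-w(t)+hWw'(t)\}.
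\]
By Taylor's formula in $L^2(\R)$, it follows that
\[
\|a(U)-c(T)\|\le C\big\{h|v'|_{L^2}+\|(a-c)(U)\|+h\|(c\rho_U)(U)\|+h^2\sup|c|\big\}.
\]
The left side can only decrease if $c(T)$ is replaced by $\E\{a(U)\mid T\}$.

First take $a=\rho_U$ and $c=\rho_U\mathbf 1\{|\rho_U|\le1/h\}$, so that $v=2w'$ and $|a-c|\le h\rho_U^2$. Then take $a=c=g$, so that $v'=(g'+g\rho_U/2)w$. The two choices give
\begin{equation}\label{eq:jitter}
\|\rho_U(U)-\rho_h\|\le Ch,\qquad\|g(U)-g_h\|\le Ch\cE .
\end{equation}
Thus $\|r-\rho_h\|\le D+Ch$. As $S$ is a function of $(U,T)$, \eqref{eq:ids} gives $g_h'=\E[S\{g(U)-g_h\}\mid T]$, whence $\|g_h'\|\le C\cE$. This proves the first bound in \eqref{eq:goal}.

\emph{The bias.} Since $\rho_U(U)-\rho_h$ is orthogonal to functions of $T$,
\[
B_1=\E[\{r-\rho_U(U)\}G]+\E[\{\rho_U(U)-\rho_h\}\{g(U)-g_h\}].
\]
The second bound now follows from \eqref{eq:jitter}. For the third, note that
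\[
\rho_h'=q_h''/q_h-\rho_h^2=\E(r'\mid T)+\Var(r\mid T)\ge\E(r'\mid T).
\]
Using \eqref{eq:omega}, H\"older's inequality and $\E\omega=\Gamma$, we obtain
\[
\E(\rho_h^2\omega_0)=\int\rho_h\,(q_h\omega)'=-\E(\omega\rho_h')\le-\E(\omega r')\le M\Gamma^{1-1/k}.
\]
There are no boundary terms, because $\rho_h$ is bounded and $q_h$ vanishes at infinity. Finally, $B_2^2\le M^2\,\E(\omega_0)\,\E(\rho_h^2\omega_0)\le C\Gamma^{2-1/k}$. \qed

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:exp}
Let $h\in(0,1]$, $|G|\le M$ and $\E(\xi^2\mid X,Z)\le M$. Then $\Gamma=\E\omega$, the bound \eqref{eq:Gamma} holds, and $\E\hat\theta-\theta=B_1+B_2$. With $\Delta:=\|G'\|+\|rG\|+\|r-\rho_h\|+\|g_h'\|+\Gamma^{1/2}/h$, we have
\[
\Big\|\hat\theta-\theta-\frac1n\sum_i\psi_i-B_1-B_2\Big\|\le\frac{C\Delta}{\sqrt n},\qquad \|H_1-\theta-\psi_1\|\le C\Delta .
\]
\end{lemma}

\begin{proof}
Averaging over $O$ shows that $(Y_i,X_i,Z_i,T_i)$ has the law of $(Y,X,Z,T)$. Given $O$, these quadruples are i.i.d.\ with $\pr(T_i=t\mid O)=hq_h(t)$ at grid points $t$. Given $\mathcal T:=(O,T_1,\dots,T_n)$, the observations are independent, and the $i$th has the law of $(Y,X,Z)$ given $T=T_i$.

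Let $N_i:=\#\{l:T_l=T_i\}$. Given $(O,T_i)$, the variable $N_i-1$ is binomial, and $\E(1/N_i\mid O,T_i)=\omega(T_i)$. The number of occupied points is $\sum_i1/N_i$, so $\Gamma=\E(1/N_1)=\E\omega$. Now \eqref{eq:omega} gives \eqref{eq:Gamma}.

Put $a_i:=S_i-\rho_h(T_i)$ and $b_i:=R_i-g_h(T_i)$, which have mean zero given $\mathcal T$. Put also $\ell_i:=\rho_h(T_i)R_i+g_h(T_i)a_i$. When $T_l=T_i=t$, we have $S_lR_i=\rho_h(t)R_i+g_h(t)a_l+a_lb_i$. Therefore
\[
\sum_i\phi_iR_i=\sum_i\ell_i-V+Q,\qquad V:=\sum_{i:N_i=1}\ell_i,\qquad Q:=\sum_{i\ne l:\,T_i=T_l}\frac{a_lb_i}{N_i-1}.
\]

\emph{The term $Q$.} Given $\mathcal T$, different grid points contribute independent terms of mean zero. A point holding $N\ge2$ observations contributes variance
\[
\frac N{N-1}\big\{\E(a_i^2\mid\mathcal T)\,\E(b_i^2\mid\mathcal T)+\E(a_ib_i\mid\mathcal T)^2\big\}\le Ch^{-2}.
\]
Hence $\E Q=0$ and $\E Q^2\le Cn\Gamma/h^2$.

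\emph{The term $V$.} We have $\E V=nB_2$. Deleting observation $n$ changes $V$ only if $N_n\le2$, and then by a single term $\pm\ell_i$. Also $\E(\ell_i^2\mid\mathcal T)\le Ch^{-2}$ and $\pr(N_n\le2)\le2\Gamma$. The inequality of Efron and Stein (1981) bounds the variance by the sum of the mean squared changes under deletion, so $\E\Var(V\mid O)\le Cn\Gamma/h^2$. As $O$ is independent of the data,
\[
\E(V\mid\text{data})-nB_2=\E\{V-\E(V\mid O)\mid\text{data}\},
\]
and this has second moment at most $Cn\Gamma/h^2$.

\emph{The linear term.} Integration by parts in $t$ gives $\E(g_hS\mid U)=-\E(g_h'\mid U)$. Hence the variables $\hat f'(X_i,Z_i)-\E(\ell_i\mid\text{data})-\theta-\psi_i$ are i.i.d.\ copies of
\[
\E\{-G'-\rho_hG+(r-\rho_h)\xi+g_h'+\rho_hg_h\mid Y,X,Z\}.
\]
This has mean $B_1$, because $\E G'=-\E(rG)$ and $\E(g_h'+\rho_hg_h)=0$. Its norm is at most $C\Delta$, because $\|\rho_hg_h\|\le\|\rho_hG\|\le\|rG\|+M\|r-\rho_h\|$. Combining the three terms proves the bias formula and the first inequality.

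For the second, write $H_1-\theta-\psi_1=-G'-rG-(\hat\phi_1-r)R_1$. By Jensen's inequality,
\[
\|(\hat\phi_1-r)R_1\|\le\|\{\phi_1-\rho_h(T_1)\}R_1\|+C\|r-\rho_h\| .
\]
Given $\mathcal T$, the variable $\phi_1$ is independent of $R_1$, and $\phi_1-\rho_h(T_1)$ has second moment at most $2/(h^2N_1)$. The first norm on the right is therefore at most $C\Gamma^{1/2}/h$.
\end{proof}

The next inequality is of a known type (Lions and Villani, 1995). We include the short proof.

\begin{lemma}\label{lem:four}
If the score $r$ is differentiable and $r,r'$ are square-integrable, then $\|r^2\|\le3\|r'\|$.
\end{lemma}

\begin{proof}
Let $y:=\min(r^2,N)$, so that $|(ry)'|\le3y|r'|$. Integration by parts gives
\[
\E(r^2y)=-\E(ry)'\le3\|y\|\|r'\|\le3\{\E(r^2y)\}^{1/2}\|r'\| .
\]
Divide, and let $N\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:resmooth}}

Let $e:=f-\tilde f$ and $w:=\sqrt{p(\cdot\mid Z)}$, so that $w'=\rho w/2$ and $w''=(\rho'/2+\rho^2/4)w$. Lemma~\ref{lem:four}, applied to $\rho$, gives $\E|w''|_{L^2}^2\le C$ and $\|e\rho\|^2\le M\|\rho^2\|\eta\le C\eta$. Now $\|e(X+u,Z)\|^2=\E\int e(x,Z)^2w(x-u)^2dx$. Expanding $w(x-u)$ to second order in $L^2(\R)$ yields
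\[
\|e(X+u,Z)\|\le\eta+|u|\,\|e\rho\|/2+Cu^2\le C(\eta+u^2).
\]
By Minkowski's inequality, the smoothed version of $e$ has norm at most $C(\eta+b^2)$. Differentiating the kernel shows that its derivative has norm at most $C(\eta+b^2)/b$.

For $|u|\le b$ we have $\|f(X+u,Z)-f(X,Z)-uf'(X,Z)\|\le b\mu(b)$. Since $K_0$ is symmetric, the smoothed version of $f$ is within $b\mu(b)$ of $f$. Its derivative is the smoothed version of $f'$, which is within $\mu(b)$ of $f'$. Adding the bounds completes the proof. \qed

\section{Proofs in Section~\ref{sec:score}}

\subsection{Proof of Theorem~\ref{thm:score}}

We have $\hat\sigma(\rho-\hat\rho)=r-\hat\rho_U(U)$, so the identity follows from \eqref{eq:proj} and Pythagoras' theorem.

(a) Under \eqref{eq:ls}, $U=(\varepsilon-u_m)/(1+u_\sigma)$ and $r=(1+u_\sigma)\rho_e(\varepsilon)$. By \eqref{eq:proj}, $D^2\le\|r-\rho_e(U)\|^2$. Conditioning on $Z$ bounds this by $\Lambda_\cU(A_m+A_\sigma)$.

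Conversely, let $(u_m,u_\sigma)$ equal $(s,t)$ with probability $\alpha$ and $(0,0)$ otherwise. Then $A_m+A_\sigma=\alpha(s^2+t^2)$. Let $p_1$ and $\rho_1$ be the density and score of $(\varepsilon-s)/(1+t)$. We have
\[
D^2=\E\Var(r\mid U)=\int\frac{\alpha(1-\alpha)p_ep_1}{(1-\alpha)p_e+\alpha p_1}(\rho_1-\rho_e)^2 .
\]
By Fatou's lemma,
\[
\liminf_{\alpha\to0}\frac{D^2}\alpha\ge\int_{\{p_e>0\}}p_1(\rho_1-\rho_e)^2 .
\]
If $p_e>0$, this integral is the expectation in the definition of $\Lambda_\cU$, which proves optimality.

If $p_e$ has a zero, let $x_0$ be a finite endpoint of a component of $\{p_e>0\}$. Since $\log p_e\to-\infty$ at $x_0$, the score $\rho_e$ is not Lebesgue square-integrable near $x_0$ within that component. Choose $t=0$ and a small $s$ with $p_1(x_0)=p_e(x_0+s)>0$. Near $x_0$, the density $p_1$ is bounded below and $\rho_1$ is square-integrable. The integral above is therefore infinite.

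(b) Integration by parts gives $\E\rho_e^2=-\E\rho_e'\le L$. For $1+t\ge1/M$, it follows that
\[
\Big\|(1+t)\rho_e(\varepsilon)-\rho_e\Big(\frac{\varepsilon-s}{1+t}\Big)\Big\|
\le|t|\sqrt L+L\,\frac{\|t\varepsilon+s\|}{1+t}\le(\sqrt L+LM)\sqrt{s^2+t^2}.
\]
Now apply (a). \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Consider one fold, write $n$ for its size, and condition on its training data. We may restrict to an event of probability arbitrarily close to one on which the three suprema are bounded by a constant.

In case (ii), the quotients $\{\rho_e-\rho_e(\cdot-s)\}/s$ have squared norm at most $M$ in $L^2(p_e)$ for small $s$. Since $p_e$ is continuous and positive, any weak limit point as $s\to0$ is the weak derivative of $\rho_e$. Thus $\rho_e$ has a differentiable version with $\|\rho_e'(\varepsilon)\|^2\le M$. As $r'=(1+u_\sigma)^2\rho_e'(\varepsilon)$, Theorem~\ref{thm:exp} applies with $k=\infty$ in case (i) and $k=2$ in case (ii).

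By Theorem~\ref{thm:score}, $D^2=O_\cP(A_m+A_\sigma)$. Hence $\cE=o_\cP(1)$ and $D\|G\|=o_\cP(n^{-1/2})$.

To bound $\tau$, let $\nu=2$ in case (i) and $\nu=8$ in case (ii). Fix $c>0$ and take $x=c(nh)^{1/(\nu+1)}$ in \eqref{eq:Gamma}. The variable $|U+hW|$ is at most a constant times $|\varepsilon|+|u_m|+|W|$. Each of these three terms exceeds a fixed multiple of $x$ with probability $o_\cP(x^{-\nu})$. For $\varepsilon$ and $W$ this follows from uniform integrability. For $u_m$ it follows from $A_m=o_\cP(1)$ in case (i), and from boundedness in case (ii). Since $c$ is arbitrary,
\[
\Gamma=o_\cP\big\{(nh)^{-\nu/(\nu+1)}\big\}.
\]
This is $o_\cP(n^{-1/2})$ in case (i) and $o_\cP(n^{-2/3})$ in case (ii). In both cases $\tau=o_\cP(1)$.

Apply Markov's inequality to the two bounds of Theorem~\ref{thm:exp} and sum over the folds. This gives the stated expansion, and also $n^{-1}\sum_i(H_i-\theta-\psi_i)^2=o_\cP(1)$. Uniform integrability of $\psi^2$ gives the weak law of large numbers for $\psi^2$, and Lindeberg's condition, along every sequence of laws in $\cP$. The remaining claims follow. \qed

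\section{Proof of Theorem~\ref{thm:minimax}}

\subsection{Upper bounds}

In both classes, $\|\psi\|+\|r\|+\|U\|\le C$, $\|G\|\le C\eta$, and $G$, $G'$, $G''$ are bounded by $C$. Since $h\ge n^{-1/4}$, \eqref{eq:Gamma} gives $\Gamma\le Cn^{-1/2}\le Ch^2$. Part (a) now follows from Theorem~\ref{thm:exp} with $k=\infty$ and Theorem~\ref{thm:score}(b).

For (b) we use the notation of Appendix~\ref{app:A}, and put $D_h:=\|r_h-\rho_h\|$. By Lemma~\ref{lem:fisher} below, $D_h\le C\min(1,\delta/h)$. We shall show that
\begin{equation}\label{eq:goalF}
\|g_h'\|\le C,\qquad|B_1|+|B_2|\le C\{h^2+\min(\eta D_h,\delta)\}.
\end{equation}
As $h^2\ge\gamma$, we have $\min(\eta,\delta,\eta\delta/h)\le\gamma$. Lemma~\ref{lem:exp} and \eqref{eq:goalF} therefore give the result.

\emph{The terms $g_h'$ and $B_2$.} By \eqref{eq:ids},
\[
g_h'=\E[(S-r_h)\{G(U,Z)-G(T,Z)\}\mid T]+\E\{(r_h-\rho_h)G\mid T\}.
\]
The first term is at most $C\,\E(|W|\mid T)$ in absolute value, so $\|g_h'\|\le C$. Lemma~\ref{lem:fisher}(i) gives $\E(\omega|W|)\le C(\Gamma+h\Gamma^{1/2})\le Ch^2$. Hence
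\[
|B_2|=|\E(\omega g_h')|\le Ch^2+D_h\|\omega G\|\le Ch^2+CD_h\min(\eta,h).
\]
This is of the required size, since $hD_h\le C\delta$.

\emph{The term $B_1$.} Write $B_1=\E\{(r-r_h)G\}+\E\{(r_h-\rho_h)G\}$. In the first part, substitute
\[
G(U,Z)=G(T,Z)-hWG'(T,Z)+O(h^2W^2).
\]
The first of these terms contributes zero and the last contributes $O(h^2)$. For the middle term, $\E\{rWG'(U,Z)\}=0$ and Lemma~\ref{lem:fisher}(i) give
\begin{align*}
\E\{rWG'(T,Z)\}&=\E[rW\{G'(T,Z)-G'(U,Z)\}]=O(h),\\
\E\{r_hWG'(T,Z)\}&=\E\{r_hG'(T,Z)\,\E(W\mid T,Z)\}=O(h).
\end{align*}
The first part is therefore $O(h^2)$.

The second part is at most $C\eta D_h$ by the Cauchy--Schwarz inequality. To bound it by $C\delta$ as well, replace $G(U,Z)$ by $G(T,Z)$ at a cost of $ChD_h\le C\delta$. Integration by parts turns the result into $-\E\Psi$, where $\Psi:=G'(T,Z)+\rho_h(T)G(T,Z)$. Under the product of the marginal laws of $T$ and $Z$, the variable $\Psi$ has mean zero. Its second moment is bounded under both the joint law and the product law, because $|\Psi|\le C\{1+|\rho_h(T)|\}$. By the Cauchy--Schwarz inequality, $|\E\Psi|$ is at most $C$ times the Hellinger distance between the two laws. Lemma~\ref{lem:fisher}(ii) now completes the proof of \eqref{eq:goalF}. \qed

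\subsection{Lower bounds}

Take the pilots $(\hat f,\hat m,\hat\sigma)=(0,0,1)$, let $Z$ be uniform, and let $Y\in\{-1,1\}$.

\emph{The parametric term.} Take $m=0$, $\sigma=1$ and any admissible noise density. Compare $f=0$ with $f=n^{-1/2}a(x)$, where $a$ is smooth, $|a|,|a'|,|a''|\le1/2$ and $\E a'(\varepsilon)\ne0$. The $\chi^2$ divergence per observation is at most $1/(4n)$, so the total variation distance between the samples is at most $1/2$. The two-point bound gives a risk of order at least $n^{-1/2}$. From now on we assume $\delta>0$.

\emph{A reduction.} Suppose that $P_1$ is in the class, has average partial effect $\theta_1$, and satisfies
\begin{equation}\label{eq:hidden}
\E\{f(X,Z)\mid X\}=0 .
\end{equation}
Let $P_0$ be the same law with $f$ replaced by zero. Then $(X,Y)$ has the same distribution under $P_0$ and $P_1$.

For $s=(s_0,\dots,s_{N-1})\in[0,1)^N$, let $\kappa_s(z)$ be the fractional part of $Nz+s_{\lfloor Nz\rfloor}$. Define $P_{j,s}$ from $P_j$ by evaluating $m$, $\sigma$ and $f$ at $\kappa_s(z)$ in place of $z$. Since $\kappa_s$ preserves the uniform law, $P_{j,s}$ is in the class and has the same $\theta$ and $\Sigma$ as $P_j$.

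Now draw $s$ uniformly. Given $Z_1,\dots,Z_n$ with distinct values of $\lfloor NZ_i\rfloor$, the $\kappa_s(Z_i)$ are i.i.d.\ uniform. The pairs $(X_i,Y_i)$ then have the same conditional law for $j=0$ and $j=1$. The two mixtures are thus within $n^2/N$ in total variation. Letting $N\to\infty$ shows that the minimax risk is at least $|\theta_1|/2$.

\emph{Part (a).} Let $\lambda(z)=\pm1$ on the two halves of $[0,1)$, and let $0<d\le1/2$. Take either $(m,\sigma)=(-\lambda d,1)$ or $(m,\sigma)=(0,1/(1+\lambda d))$. In both cases $A_m+A_\sigma=d^2$. Let $p_\pm$ be the density of $X$ given $\lambda=\pm1$. Its score $r_\pm(x)$ is $\rho_e(x\pm d)$ in the first case and $(1\pm d)\rho_e\{(1\pm d)x\}$ in the second. For a smooth compactly supported function $a$, set
\[
f(x,z):=\pm\,\eta\,a(x)\,\frac{p_\mp(x)}{p_+(x)+p_-(x)}\qquad\text{when }\lambda(z)=\pm1 .
\]
Then \eqref{eq:hidden} holds. The first two derivatives of $\log p_\pm$ are bounded on compact sets, uniformly in $d$. After multiplying $a$ by a small constant, $f$, $f'$ and $f''$ are therefore bounded by $\eta/2$. By integration by parts and dominated convergence, as $d\to0$,
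\[
\frac{\theta_1}{\eta d}=-\int a\,\frac{p_+p_-}{p_++p_-}\,\frac{r_+-r_-}{2d}\ \longrightarrow\ -\frac12\int a\,p_e\,\dot r ,
\]
where $\dot r=\rho_e'$ in the first case and $\dot r=(x\rho_e)'$ in the second. Neither vanishes almost everywhere, since a density cannot have a constant score. We may thus choose $a$ so that the limit is non-zero. Taking $d$ to be a small multiple of $\delta$ gives $|\theta_1|\ge c\eta\delta$, with $c>0$ depending only on $p_e$.

\emph{Part (b).} If $\eta>\delta^{1/2}$, decrease $\eta$ to $\delta^{1/2}$. If $\eta<\delta^2$, decrease $\delta$ to $\eta^{1/2}$. This shrinks the class and leaves $\gamma$ unchanged, and the construction below does not use $\eta\ge n^{-1/2}$. We may therefore assume $\delta^2\le\eta\le\delta^{1/2}$, in which case $\gamma=(\eta\delta)^{2/3}$. Put
\[
J:=\lfloor(\eta/\delta^2)^{2/3}\rfloor,\qquad d:=\delta/8,\qquad\alpha:=Jd^2 .
\]
Then $1\le J\le1/\delta$ and $\gamma/128\le\alpha\le1/64$.

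Let $\zeta_0,\dots,\zeta_J$ be i.i.d.\ with density $\cos^2(\pi v/2)$ on $[-1,1]$, which has Fisher information $\pi^2$. Fix a symmetric random variable $B$ with variance one, finite Fisher information and $3/4\le|B|\le2$. Let $\varepsilon$ equal $d(\zeta_1+\dots+\zeta_J)$ with probability $\alpha$, and $\beta B$ otherwise. Here $\beta\in[1,\sqrt2]$ is chosen to make $\Var(\varepsilon)=1$.

The score of a sum of independent variables is the conditional expectation of the average of their scores. The first component therefore has Fisher information at most $\pi^2/(Jd^2)=\pi^2/\alpha$. The two components have disjoint supports, so the Fisher information of $\varepsilon$ is at most $\pi^2$ plus that of $B$. Since $|\varepsilon|\le3$, this noise is admissible.

Take $\sigma=1$, and choose $m$ so that $m(Z)$ has the law of $d\zeta_0$. Then $A_m\le\delta^2$. On the first component $|X|\le(J+1)d\le1/4$, and on the second $|X|\ge5/8$. Fix a smooth function $a$ that equals one on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. Set
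\[
f(x,z):=c\,a(x)\{x-(J+1)m(z)\},
\]
where the absolute constant $c\in(0,1]$ makes $|f|,|f'|,|f''|\le1$. On the first component, $X$ is a sum of $J+1$ i.i.d.\ terms, one of which is $m(Z)$. Hence $\E\{m(Z)\mid X\}=X/(J+1)$ there, and \eqref{eq:hidden} holds. Finally,
\[
A_f\le\alpha d^2\,\E(\zeta_1+\dots+\zeta_J-J\zeta_0)^2\le2J^3d^4\le\eta^2,\qquad\theta_1=c\alpha\ge c\gamma/128 .
\]

\emph{Part (c).} Use the laws $P_{j,s}$ of part (a) with $N=n^3$. They have $|f|,|f'|\le\eta_n$. The variance $\Sigma$ is bounded away from zero, and $\E\psi^4$ is bounded by Lemma~\ref{lem:four}. All the stated conditions therefore hold. Suppose that $\tilde\theta$ had the uniform Gaussian limit. Then $\pr(\tilde\theta\le0)\to1/2$ under the first mixture. Under the second, this probability is $\Phi(-\sqrt n\,\theta_1/\Sigma^{1/2})+o(1)$, where $\Phi$ is the standard Gaussian distribution function. The mixtures are within $1/n$ in total variation, so $\sqrt n\,\theta_1\to0$. This contradicts $|\theta_1|\ge c\eta_n\delta_n$. \qed

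\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:fisher}
For $P\in\cP_{\rm F}$ and $h\in(0,1]$, the following hold.
\begin{enumerate}
\item[(i)] $\|\E\{\chi(W)\mid T,Z\}-\E\chi(W)\|\le Ch$ for every $1$-Lipschitz function $\chi$.
\item[(ii)] The law of $(T,Z)$ is within Hellinger distance $C\delta$ of the product of its marginals.
\item[(iii)] $\|r_h-\rho_h\|\le C\min(1,\delta/h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard fact that the square root of a density with Fisher information $I<\infty$ is differentiable, with derivative of squared $L^2$ norm $I/4$. Write $q_h(t\mid z)$ for the density of $T$ given $Z=z$.

(i) Fix $(t,z)$ and let $W_1,W_2$ be independent copies of $W$. Put $w_j:=\sqrt{q(t-hW_j\mid z)}$, so that $\E w_j^2=q_h(t\mid z)$. Then
\[
q_h(t\mid z)\big[\E\{\chi(W)\mid T=t,Z=z\}-\E\chi(W)\big]
=\tfrac12\E\big[\{\chi(W_1)-\chi(W_2)\}(w_1-w_2)(w_1+w_2)\big].
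\]
The square of the right side is at most $q_h(t\mid z)\,\E\{(W_1-W_2)^2(w_1-w_2)^2\}$. Divide by $q_h(t\mid z)$, integrate over $t$ and average over $Z$. The squared norm in (i) is then at most $h^2\,\E(W_1-W_2)^4\,\|r\|^2/4$.

(ii) Let $w:=\sqrt{p_e}$, so that $\sqrt{q(u\mid z)}=\sqrt{1+u_\sigma}\,w\{(1+u_\sigma)u+u_m\}$. Translations and normalised dilations are isometries of $L^2(\R)$. Differentiating along each of these groups gives
\[
\big|\sqrt{q(\cdot\mid z)}-w\big|_{L^2}\le|u_m|\,|w'|_{L^2}+|\log(1+u_\sigma)|\,|w/2+xw'|_{L^2}\le C(|u_m|+|u_\sigma|).
\]
Hence
\begin{equation}\label{eq:hell}
\E\big|\sqrt{q(\cdot\mid Z)}-w\big|_{L^2}^2\le C\delta^2 .
\end{equation}
Hellinger distance does not increase under convolution or marginalisation. Both laws in (ii) are therefore within $C\delta$ of the law of $(\varepsilon+hW,Z)$.

(iii) The norm is at most $\|r\|\le C$. For the other bound, let $K_h:=K(\cdot/h)/h$ and let $c(t)$ be the score of $\varepsilon+hW$, so that $|c|\le1/h$. Put
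\[
\Omega(t,z)^2:=\int K_h(t-u)\big\{\sqrt{q(u\mid z)}-w(u)\big\}^2du .
\]
By the definition of $c$,
\[
q_h(t\mid z)\{r_h(t,z)-c(t)\}=\int\{K_h'(t-u)-c(t)K_h(t-u)\}\{q(u\mid z)-p_e(u)\}\,du .
\]
By the Cauchy--Schwarz inequality, the right side is at most $2h^{-1}\Omega\{2\sqrt{q_h(t\mid z)}+\Omega\}$ in absolute value. Use this bound when $\Omega^2\le q_h(t\mid z)$, and $|r_h-c|\le2/h$ otherwise. In both cases $q_h(t\mid z)(r_h-c)^2\le36\,\Omega^2/h^2$. Integrating and using \eqref{eq:hell} gives $\|r_h-c(T)\|\le C\delta/h$. Since $\rho_h=\E(r_h\mid T)$, we have $\|r_h-\rho_h\|\le\|r_h-c(T)\|$.
\end{proof}

\end{document}
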